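\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\Th}{\Theta_2^p}
\newcommand{\Sg}{\Sigma_2^p}
\newcommand{\fpw}{\mathrm{FP}^{\np}[\log,\mathrm{wit}]}
\newcommand{\pr}[1]{\textup{\textsc{#1}}}
\newcommand{\MCu}{\textup{MC$_{\mathrm u}$}}
\newcommand{\MCd}{\textup{MC$_{\mathrm d}$}}
\newcommand{\MSCu}{\textup{MSC$_{\mathrm u}$}}
\newcommand{\MSCd}{\textup{MSC$_{\mathrm d}$}}

\title{Completeness Results for Minimal Unidirectional Covering Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

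\begin{abstract}
Upward and downward covering sets are stable sets of alternatives for
dominance relations that may contain ties. Baumeister, Brandt, Fischer,
Hoffmann, and Rothe showed that deciding whether an alternative belongs to
some inclusion-minimal upward or downward covering set is $\Th$-hard and in
$\Sg$. We prove that both problems are $\Sg$-complete, and we improve each
of the ten other entries of their classification that is not a completeness
result. Both membership problems for minimum-size downward covering sets are
$\Th$-complete. The four search problems are complete for polynomial time
with logarithmically many queries to a witness oracle. The four uniqueness
problems are equivalent to one another, are $\Th$-complete under randomized
reductions, and lie outside the boolean hierarchy unless the polynomial
hierarchy collapses. These results come from a representation theorem: the
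models of any boolean circuit, ordered by inclusion and by size, can be
realized as the downward covering sets of a graph of polynomial size. The
same holds for upward covering sets if the circuit accepts the all-ones
input.
\end{abstract}

\section{Introduction}

When alternatives are compared in pairs, for instance by majority vote,
there may be no alternative that is undominated. Social choice theory
therefore selects sets of alternatives that are stable in a suitable sense.
One such selection is Dutta's minimal covering set of a
tournament~\cite{Dut88}. A set is a covering set if it covers every outsider
and none of its own members, where covering is a strengthening of dominance.

In the presence of ties, covering splits into several notions. Upward
covering compares two alternatives by those that dominate them, and downward
covering compares them by those they dominate. Brandt and
Fischer~\cite{BF08} gave a polynomial-time algorithm for the minimal
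covering set that results from imposing both conditions. For either
condition alone, they proved that membership in some minimal covering set is
$\np$-hard.

Baumeister et al.~\cite{BBFHR} raised these two lower bounds to $\Th$ and
gave a $\Sg$ upper bound. Their main theorem treats 24 problems on minimal
and minimum-size covering sets. For twelve of them it gives completeness
results. For eight decision problems the bounds do not meet, and for four
search problems it shows that a polynomial-time algorithm would imply
$\mathrm P=\np$. We know of no later progress on these twelve problems. The
closest recent work is that of Brandt, Brill, and Suksompong~\cite{BBS26} on
weak saddles of zero-sum games. It shows that finding a minimal covering set
is $\np$-hard for a different relation, Richelson shading.

In this paper we obtain completeness results for all twelve remaining
problems. In particular, membership in some minimal upward or downward
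covering set is $\Sg$-complete. For the four uniqueness problems, our
hardness proof uses randomized reductions. Whether these four are $\Th$-hard
under deterministic many-one reductions remains open, and we show that this
question is the same as for the unique minimal model problem of
propositional logic.

The $\Th$-hardness proofs in~\cite{BBFHR} join graphs for individual
formulas and then analyze the minimal covering sets of the result. We
instead build graphs in which \emph{all} covering sets, and all inclusions
between them, can be prescribed. The hardness proofs then need no further
reasoning about graphs.

\section{Definitions and Notation}\label{sec:defs}

A \emph{dominance graph} $(A,\succ)$ is a finite set $A$ of alternatives
with an asymmetric, irreflexive relation $\succ$. We write
$D^-(y)=\{x\mid x\succ y\}$ and $D^+(y)=\{x\mid y\succ x\}$.

\begin{definition}[Covering]
Let $B\subseteq A$, $x\in B$, and $y\in A$. Relative to $B$,
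\begin{itemize}
\item $x$ \emph{upward covers} $y$ if $x\succ y$ and
$D^-(x)\cap B\subseteq D^-(y)$, and
\item $x$ \emph{downward covers} $y$ if $x\succ y$ and
$D^+(y)\cap B\subseteq D^+(x)$.
\end{itemize}
For a fixed direction, $B$ \emph{covers} $y$ if some $x\in B$ covers $y$
relative to $B$.
\end{definition}

\begin{definition}[Covering Set]
A set $B\subseteq A$ is an (upward or downward) \emph{covering set} if
\begin{equation}\label{eq:cs}
y\in B\iff B\text{ does not cover }y\qquad\text{for all }y\in A.
\end{equation}
It is \emph{minimal} if no proper subset is a covering set, and
\emph{minimum-size} if no covering set has fewer elements.
\end{definition}

Since $y\notin D^-(x)$ and $y\notin D^+(y)$ whenever $x\succ y$, covering
$y$ relative to $B$ is the same as covering it relative to $B\cup\{y\}$.
Thus the two directions of~\eqref{eq:cs} are the internal and external
stability of~\cite{BF08,BBFHR}. Condition~\eqref{eq:cs} can be checked in
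polynomial time.

We keep the problem names of~\cite{BBFHR}. The prefixes \MCu\ and \MCd\
refer to minimal upward and downward covering sets, and \MSCu\ and \MSCd\ to
minimum-size ones. Each prefix is combined with six tasks for a given graph.
\begin{enumerate}
\item \pr{Size}: Is there such a set with at most a given number of elements?
\item \pr{Member}: Is a given alternative in at least one such set?
\item \pr{Member-All}: Is a given alternative in every such set?
\item \pr{Unique}: Is there exactly one such set?
\item \pr{Test}: Is a given subset such a set?
\item \pr{Find}: Output such a set, or report that there is none.
\end{enumerate}

We identify a truth assignment with the set of its true variables. The
\emph{models} of a formula or circuit are the sets it accepts. \pr{UMinSat}
asks whether a given CNF formula has exactly one inclusion-minimal model. An
\emph{optimization instance} consists of a number $K$, written in unary, and
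a circuit with $r\ge1$ inputs that either rejects $y\in\{0,1\}^r$ or assigns
it a cost in $\{0,\dots,K\}$. Strings that are not rejected are
\emph{solutions}, and solutions of least cost are \emph{optimal}.
\pr{UniqueOpt} asks whether an optimization instance has exactly one optimal
solution.

Unless stated otherwise, reductions between decision problems are
deterministic polynomial-time many-one reductions. Deciding the truth of a
quantified formula $\exists X\,\forall Y\,\theta$ is
$\Sg$-complete~\cite{Sto76}. The class $\Th$ consists of the sets decidable
in polynomial time with $O(\log n)$ queries to \pr{Sat}, or equivalently
with polynomially many parallel queries~\cite{Wag90}. A set $L$ is in the
\emph{boolean hierarchy} if there are $\np$ sets
$L_1\supseteq\dots\supseteq L_k$ such that $x\in L$ exactly when $x$ lies in
an odd number of them~\cite{CGH88}.

A \emph{witness oracle} tells whether a formula is satisfiable and, if so,
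returns an arbitrary satisfying assignment. A search problem is in $\fpw$ if
a polynomial-time machine solves it with $O(\log n)$ queries to this oracle,
whichever assignments are returned (see~\cite{Kra95}). A \emph{metric
reduction} between search problems is a pair $f,g$ of polynomial-time
functions such that $g(x,s)$ is a correct answer for $x$ whenever $s$ is a
correct answer for $f(x)$.

\section{Results and Discussion}\label{sec:results}

\subparagraph{Results.}
Our main theorem supplies the starred entries of Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
The following hold, and all lower bounds hold even for graphs that are
guaranteed to have a covering set.
\begin{enumerate}
\item \MCu-\pr{Member} and \MCd-\pr{Member} are $\Sg$-complete.
\item \MSCd-\pr{Member} and \MSCd-\pr{Member-All} are $\Th$-complete.
\item The four \pr{Find} problems are $\fpw$-complete under metric
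reductions.
\item The four \pr{Unique} problems are in $\Th$ and are many-one equivalent
to \pr{UMinSat}. For every positive polynomial $q$, they are $\Th$-hard
under randomized polynomial-time many-one reductions with one-sided error at
most $1/q(n)$. None of them is in the boolean hierarchy unless
$\conp\subseteq\np/\mathrm{poly}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Problem type & \MCu & \MSCu & \MCd & \MSCd\\
\midrule
\pr{Size} & $\np$ & $\np$ & $\np$ & $\np$\\
\pr{Member} & $\Sg$ * & $\Th$ & $\Sg$ * & $\Th$ *\\
\pr{Member-All} & $\conp$ & $\Th$ & $\conp$ & $\Th$ *\\
\pr{Unique} & $\Th$ (rand.) * & $\Th$ (rand.) * & $\Th$ (rand.) *
 & $\Th$ (rand.) *\\
\pr{Test} & $\conp$ & $\conp$ & $\conp$ & $\conp$\\
\pr{Find} & $\fpw$ * & $\fpw$ * & $\fpw$ * & $\fpw$ *\\
\bottomrule
\end{tabular}
\caption{Each problem is complete for the class shown; ``rand.'' indicates
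randomized reductions. Entries without a star are from~\cite{BF08,BBFHR}.}
\label{tab:results}
\end{table}

The lower bounds rest on the following representation theorem.

\begin{theorem}\label{thm:rep}
Given a boolean circuit $C$ with a nonempty set $V$ of input variables, one
can construct in polynomial time a dominance graph $(A,\succ)$ with
$V\subseteq A$ such that
\begin{enumerate}
\item $B\mapsto B\cap V$ is a bijection from the downward covering sets onto
the models of $C$;
\item for covering sets $B$ and $B'$, we have $B\subseteq B'$ if and only if
$B\cap V\subseteq B'\cap V$; and
\item the size of a covering set $B$ is a strictly increasing function of
$|B\cap V|$.
\end{enumerate}
If $C$ accepts $V$, one can also construct a graph with these properties for
upward covering sets.
\end{theorem}

In particular, the bijection matches minimal covering sets with minimal
models, and minimum-size covering sets with minimum-size models.
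Section~\ref{sec:cons} contains the constructions, and
Section~\ref{sec:proofs} the proofs of both theorems.

\subparagraph{Discussion.}
The previous lower bounds~\cite{BBFHR} were $\Th$-hardness in part~1 of
Theorem~\ref{thm:main} and $\conp$-hardness in parts~2 and~4. Part~4 also
lowers the upper bound for \MCu-\pr{Unique} and \MCd-\pr{Unique} from $\Sg$
to $\Th$. By part~1, even polynomially many adaptive calls to a \pr{Sat}
solver cannot decide membership in a minimal covering set, unless the
polynomial hierarchy collapses. By part~3, logarithmically many calls
suffice to find one such set, and finding a minimal one is as hard as
finding a smallest one.

The randomization in part~4 meets a known obstacle. Buhrman and
Thierauf~\cite{BT96} studied whether uniqueness of a maximum clique, a
special case of \pr{UniqueOpt}, is $\Th$-complete, and gave a relativized
world in which the answer is negative. The last statement of part~4 does not
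involve randomization. It rules out membership in $\conp$, in
$\mathrm{DP}$, and in every other level of the boolean hierarchy, unless the
polynomial hierarchy collapses (which follows from
$\conp\subseteq\np/\mathrm{poly}$ by~\cite{Yap83}).

The extra hypothesis for the upward direction of Theorem~\ref{thm:rep}
cannot be omitted, because every graph has a greatest upward covering set
(Lemma~\ref{lem:top}). Every finite poset is isomorphic to a family of sets
ordered by inclusion. Hence the posets formed by downward covering sets are
all finite posets, and those formed by upward covering sets are exactly the
finite posets with a greatest element.

Several ingredients are borrowed. Short cycles as variable gadgets, and
undominated alternatives or three-cycles as anchors, appear
in~\cite{BF08,BBFHR}. Making a whole block of variables true in order to
control minimality is the saturation technique of Eiter and
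Gottlob~\cite{EG93}, who determined the complexity of minimal-model
inference and also considered unique minimal models. The encoding of oracle
answers as costs is due to Krentel~\cite{Kre88}. Chen and Toda classified
the search for maximal models and related objects~\cite{CT95}, and used
randomness to single out optimal solutions~\cite{CT91}. Our proof concerning
the boolean hierarchy adapts Kadin's easy/hard argument~\cite{Kad88}, which
Chang, Kadin, and Rohatgi~\cite{CKR95,Roh95} extended to randomized
reductions. The main new ingredient is Theorem~\ref{thm:rep}.

\section{Constructions}\label{sec:cons}

\subsection{From Circuits to Rules}

A \emph{rule} $c$ over a set $W$ of variables is a clause written as
$\bigwedge P_c\to\bigvee Q_c$, with disjoint sets $P_c\subseteq W$ of
\emph{premises} and $Q_c\subseteq W$ of \emph{heads}. A set $S\subseteq W$
satisfies $c$ if $P_c\not\subseteq S$ or $Q_c\cap S\ne\emptyset$. A
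\emph{rule system} is a list of rules. It is \emph{headed} if every rule has
one or two heads. In that case we write $Q_c=\{q_{c,0},q_{c,1}\}$, with
$q_{c,0}=q_{c,1}$ if there is one head, and define the \emph{load} of $S$ as
\[
\omega(S)=\bigl|\{(c,e)\mid e\in\{0,1\},\ P_c\subseteq S,\
q_{c,e}\in S\}\bigr|.
\]

The usual translation of a circuit into clauses does not preserve inclusions
between models, since gate values need not be monotone in the input. We
therefore use one copy of the circuit for each input size. A model of size
$k$ is checked in copy $k$ and saturates all earlier copies.

\begin{construction}[Rules for a circuit]\label{con:rules}
Let $C$ have input set $V$ with $|V|=n\ge1$. Extend $C$ by gates
$o_0,\dots,o_{n-1}$, where $o_j$ is true exactly on the models of $C$ of
size $j$. Let $U$ consist of $V$ and a variable for each gate. Let $\psi_j$
consist of the standard clauses defining the gates, together with the unit
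clause $o_j$. Each $\psi_j$ has the same number $m$ of clauses, none of them
empty. A set $X\subseteq V$ extends to a model of $\psi_j$ if and only if
$C$ accepts $X$ and $|X|=j$, and the extension is then unique.

The variables of the rule system $\Phi_C$ are those of $V$, the variables
$\ell_0,\dots,\ell_n$, and, for $0\le j<n$, the \emph{block}
$\Lambda_j=\{[\lambda]_j\mid\lambda\text{ is a literal over }U\}$. The first
group of rules is:
\begin{itemize}
\item[(R1)] $\top\to\ell_0$; \ $\ell_n\to x$ for each $x\in V$; and, if $C$
rejects $V$, the rule $\ell_n\to\bot$.
\end{itemize}
For $0\le j<n$, the rules of \emph{index} $j$ are:
\begin{itemize}
\item[(R2)] $[\lambda]_j\to\ell_j$ and $\ell_{j+1}\to[\lambda]_j$, for each
literal $\lambda$ over $U$;
\item[(R3)] $\ell_j\to[u]_j\vee[\neg u]_j$ and
$[u]_j\wedge[\neg u]_j\to\ell_{j+1}$, for each $u\in U$;
\item[(R4)] $[\neg\lambda_1]_j\wedge\dots\wedge[\neg\lambda_s]_j
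\to\ell_{j+1}$, for each clause $\lambda_1\vee\dots\vee\lambda_s$ of
$\psi_j$;
\item[(R5)] $\ell_j\wedge x\to[x]_j$ and $\ell_j\to x\vee[\neg x]_j$, for
each $x\in V$.
\end{itemize}
\end{construction}

The system $\Phi_C$ is computable in polynomial time, and it is headed if
$C$ accepts $V$. For a model $X$ of $C$ with $|X|=k$, put
\[
S_X=X\cup\{\ell_0,\dots,\ell_k\}\cup\bigcup_{j<k}\Lambda_j\cup T_X.
\]
Here $T_X=\emptyset$ if $k=n$. Otherwise $T_X$ consists of the $[\lambda]_k$
for which $\lambda$ is true in the model of $\psi_k$ that extends $X$.

\begin{claim}\label{cl:models}
The models of $\Phi_C$ are exactly the sets $S_X$, where $X$ is a model of
$C$. Moreover, $S_X\cap V=X$, and $S_X\subseteq S_Y$ if and only if
$X\subseteq Y$.
\end{claim}

\begin{proof}
Let $S$ be a model of $\Phi_C$, and let $X=S\cap V$. By (R1),
$\ell_0\in S$. By (R2), $\ell_{j+1}\in S$ implies $\ell_j\in S$. So there is
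a $k$ such that $\ell_j\in S$ exactly for $j\le k$. Again by (R2), $S$
contains $\Lambda_j$ for $j<k$ and is disjoint from $\Lambda_j$ for $j>k$.
If $k=n$, then (R1) shows that $X=V$ and that $C$ accepts $V$, so $S=S_X$.
If $k<n$, then $\ell_{k+1}\notin S$, so by (R3) the set $S\cap\Lambda_k$
describes a truth assignment to $U$. This assignment satisfies $\psi_k$ by
(R4) and agrees with $X$ on $V$ by (R5). Hence $C$ accepts $X$, $|X|=k$, and
$S=S_X$.

Conversely, let $X$ be a model of $C$ of size $k$. Then $S_X$ satisfies
(R1). Each rule of index $j$ has both a premise and a head in
$\Lambda_j\cup\{\ell_j,\ell_{j+1}\}$. This set is contained in $S_X$ if
$j<k$ and is disjoint from $S_X$ if $j>k$, so these rules are satisfied. The
rules of index $k$, if any, hold because $\ell_k\in S_X$,
$\ell_{k+1}\notin S_X$, and $T_X$ describes a model of $\psi_k$ extending
$X$.

Clearly $S_X\cap V=X$, so $S_X\subseteq S_Y$ implies $X\subseteq Y$. If
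$X\subsetneq Y$, then $|X|<|Y|$, so $S_Y$ contains the entire block that
contains $T_X$. It follows that $S_X\subseteq S_Y$.
\end{proof}

\begin{claim}\label{cl:size}
The size $|S_X|$ is a strictly increasing function of $|X|$. If $C$ accepts
$V$, then $\omega(S_X)$ is a nondecreasing function of $|X|$.
\end{claim}

\begin{proof}
Let $k=|X|$. Then $|S_X|=2k+1+2k|U|+|T_X|$, where $|T_X|=|U|$ for $k<n$ and
$|T_X|=0$ for $k=n$. This proves the first statement.

The rules (R1) contribute $2$ to the load if $k<n$, and $2+2n$ if $k=n$. The
rules of index $j$ contribute as follows.
\[
\begin{array}{c|cccc}
 & \text{(R2)} & \text{(R3)} & \text{(R4)} & \text{(R5)}\\ \hline
k<j & 0 & 0 & 0 & 0\\
k=j & 2|U| & |U| & 0 & 2k+n\\
k>j & 8|U| & 4|U| & 2m & 3k+n
\end{array}
\]
For fixed $j$, each contribution depends on $X$ only through $k$ and is
nondecreasing in $k$.
\end{proof}

\subsection{Upward Covering Sets}

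In this subsection, covering means upward covering. We represent each rule
by a four-cycle that is covered from outside unless all premises are true.
If they are all true, a covering set must meet the cycle, and every member
of the cycle forces one of the heads.

\begin{construction}[Upward graph of a headed rule system]\label{con:up}
Let $\Phi$ be a headed rule system over $W$. The alternatives are
$a_0,a_1,a_2$ (indices modulo $3$); $v^0,v^1,g_v^0,g_v^1$ for each $v\in W$;
and $c_0,c_1,c_2,c_3$ (indices modulo $4$) for each rule $c$. If
$e\in\{0,1\}$ is the parity of $j$, let $h(c_j)=q_{c,e}$, and let
$\widehat c_j$ denote the alternative $v^e$ with $v=h(c_j)$. The dominance
relation is given by
\begin{align*}
D^-(a_i)&=\{a_{i-1}\},\\
D^-(v^e)&=\{a_0,g_v^e\}\qquad(e=0,1),\\
D^-(g_v^1)&=\{v^0\},\\
D^-(g_v^0)&=\{v^1\}\cup\{c_j\mid c\text{ a rule},\ h(c_j)=v\},\\
D^-(c_j)&=\{a_0,c_{j-1},\widehat c_{j+1}\}\cup\{g_p^1\mid p\in P_c\}.
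\end{align*}
This relation is asymmetric and irreflexive. Let
$F=\{a_0,a_1,a_2\}\cup\{g_v^0,g_v^1\mid v\in W\}$.
\end{construction}

\begin{claim}\label{cl:upF}
Every covering set contains $F$. If $B\supseteq F$, then relative to $B$ no
element of $F$ is covered and $a_0$ covers nothing.
\end{claim}

\begin{proof}
Suppose a covering set $B$ omits $a_i$. Then $a_{i-1}$ covers $a_i$, so
$a_{i-1}\in B$ and $a_{i-2}\notin B$. The only dominator of $a_{i-2}$ is
$a_i\notin B$, so $a_{i-2}$ is not covered. This contradicts~\eqref{eq:cs}.

Now let $B$ be any set containing $a_0,a_1,a_2$. Then no $a_i$ is covered.
Also $a_0$ covers nothing, since $a_2$ dominates $a_0$ and nothing else.
Finally, $a_0$ dominates every dominator of $g_v^e$ but does not dominate
$g_v^e$. So $g_v^e$ is not covered, and it belongs to $B$ if $B$ is a
covering set.
\end{proof}

\begin{claim}\label{cl:uplocal}
Let $B\supseteq F$. Then
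\begin{itemize}
\item[\textup{(U1)}] $B$ covers $v^1$ if and only if $v^0\notin B$;
\item[\textup{(U2)}] $B$ covers $v^0$ if and only if $B$ contains neither
$v^1$ nor any $c_j$ with $h(c_j)=v$;
\item[\textup{(U3)}] $B$ covers $c_j$ if and only if $p^0\notin B$ for some
$p\in P_c$, or else $c_{j-1}\in B$, $c_{j-2}\notin B$, and
$\widehat c_j\notin B$.
\end{itemize}
\end{claim}

\begin{proof}
By Claim~\ref{cl:upF}, only $g_v^e$ can cover $v^e$. The sets $D^-(g_v^e)$
and $D^-(v^e)$ are disjoint, so $g_v^e$ covers $v^e$ exactly when $B$ is
disjoint from $D^-(g_v^e)$. This gives (U1) and (U2).

For (U3), we go through the dominators of $c_j$ other than $a_0$. The
alternative $\widehat c_{j+1}$ has the form $q^e$ with $q\in Q_c$. It is
dominated by $g_q^e\in B$, which does not dominate $c_j$ because
$q\notin P_c$. So $\widehat c_{j+1}$ does not cover $c_j$. For $p\in P_c$,
the only dominator of $g_p^1$ is $p^0$, which does not dominate $c_j$
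because $p\notin Q_c$. So $g_p^1$ covers $c_j$ exactly when $p^0\notin B$.
Finally, $\widehat c_j$ and $\widehat c_{j+1}$ have different superscripts,
so $D^-(c_{j-1})\setminus D^-(c_j)=\{c_{j-2},\widehat c_j\}$. This gives the
remaining condition.
\end{proof}

\begin{claim}\label{cl:up}
The upward covering sets of Construction~\ref{con:up} are exactly the sets
\[
B_S=F\cup\{v^0,v^1\mid v\in S\}\cup
\{c_j\mid P_c\subseteq S,\ h(c_j)\in S\},
\]
where $S$ is a model of $\Phi$. We have $|B_S|=|F|+2|S|+2\omega(S)$.
\end{claim}

\begin{proof}
Let $B$ be a covering set, so that $B\supseteq F$, and let
$S=\{v\mid v^0\in B\}$. By (U1), $v^1\in B$ if and only if $v\in S$. If
$c_j\in B$, then $h(c_j)\in S$ by (U2) and $P_c\subseteq S$ by (U3).
Conversely, if $P_c\subseteq S$ and $h(c_j)\in S$, then
$\widehat c_j\in B$, so $c_j\in B$ by (U3). Hence $B=B_S$.

To see that $S$ satisfies a rule $c$, suppose that $P_c\subseteq S$ and
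$q_{c,0}\notin S$. Then $c_0\notin B$, so $c_0$ is covered. By (U3),
$c_3\in B$, and therefore $q_{c,1}=h(c_3)\in S$.

Now let $S$ be a model of $\Phi$. We check~\eqref{eq:cs} for $B_S$. It holds
on $F$ by Claim~\ref{cl:upF}, and for $v^0$ and $v^1$ by (U1) and (U2). For
$c_j$, we apply (U3) in three cases.

\emph{Case 1: $P_c\not\subseteq S$.} Then $c_j\notin B_S$, and $c_j$ is
covered.

\emph{Case 2: $P_c\subseteq S$ and $h(c_j)\in S$.} Then $c_j\in B_S$, and
$c_j$ is not covered because $\widehat c_j\in B_S$.

\emph{Case 3: $P_c\subseteq S$ and $h(c_j)\notin S$.} Then $c_j$, $c_{j-2}$,
and $\widehat c_j$ are outside $B_S$. Since $S$ satisfies $c$, we have
$h(c_{j-1})\in S$ and so $c_{j-1}\in B_S$. Thus $c_j$ is covered.

For the size, note that each pair $(c,e)$ counted by $\omega(S)$ accounts
for the two alternatives $c_e$ and $c_{e+2}$.
\end{proof}

\subsection{Downward Covering Sets}

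In this subsection, covering means downward covering. A rule is now a single
alternative, and one further alternative $b$ makes it impossible for any
rule to belong to a covering set.

\begin{construction}[Downward graph of a rule system]\label{con:down}
Let $\Phi$ be any rule system over $W$. The alternatives are $b,t_1,t_2$;
$v^0,v^1,v^2,s_v$ for each $v\in W$; and the rules of $\Phi$, whose set we
denote by $R$. With $W^i=\{v^i\mid v\in W\}$, the dominance relation is
given by
\begin{align*}
D^+(v^0)&=W^1\cup\{c\in R\mid v\in Q_c\}, &
D^+(c)&=\{p^1\mid p\in P_c\},\\
D^+(v^1)&=\{v^2\}, & D^+(b)&=W^1\cup R,\\
D^+(v^2)&=\{v^0\}, & D^+(t_1)&=W^1\cup\{b\},\\
D^+(s_v)&=\{v^0\}\cup(W^1\setminus\{v^1\})\cup\{c\in R\mid v\in P_c\}, &
D^+(t_2)&=W^2.
\end{align*}
This relation is asymmetric and irreflexive. Let
$F'=\{t_1,t_2\}\cup\{s_v\mid v\in W\}$.
\end{construction}

\begin{claim}\label{cl:downF}
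Every covering set contains $F'$ and is disjoint from $R\cup\{b\}$.
\end{claim}

\begin{proof}
Let $B$ be a covering set. It contains $F'$, whose elements are undominated.
The only dominator of $b$ is $t_1$, and $D^+(b)\setminus D^+(t_1)=R$. So
$b\in B$ if and only if $B$ meets $R$. If some $c\in R$ were in $B$, then
$b\in B$ would cover $c$, since $D^+(c)\subseteq W^1\subseteq D^+(b)$. Hence
$B\cap R=\emptyset$ and $b\notin B$.
\end{proof}

\begin{claim}\label{cl:down}
The downward covering sets of Construction~\ref{con:down} are exactly the
sets $B'_S=F'\cup\{v^0,v^1,v^2\mid v\in S\}$, where $S$ is a model of
$\Phi$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:downF}, it suffices to consider sets $B\supseteq F'$ that
are disjoint from $R\cup\{b\}$. For such a set,~\eqref{eq:cs} holds on $F'$.
It also holds for $b$, which is covered by $t_1$.

We show that $B$ covers $v^i$ if and only if $v^{i+1}\notin B$, with
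superscripts modulo $3$. If $v^{i+1}\notin B$, then $v^i$ is covered by
$s_v$, $t_1$, or $t_2$, for $i=0$, $1$, or $2$, respectively. If
$v^{i+1}\in B$, an alternative covering $v^i$ would have to dominate both
$v^i$ and $v^{i+1}$. There is none: $D^-(v^0)=\{v^2,s_v\}$ and
$D^-(v^2)=\{v^1,t_2\}$ are disjoint, and none of these four alternatives
dominates $v^1$. Consequently,~\eqref{eq:cs} holds for all the $v^i$ if and
only if $B=B'_S$ for some $S\subseteq W$.

It remains to determine when $B'_S$ covers a rule $c$. Apart from
$b\notin B'_S$, the dominators of $c$ are the $q^0$ with $q\in Q_c$ and the
$s_p$ with $p\in P_c$. Since $D^+(c)\subseteq W^1\subseteq D^+(q^0)$, the
alternative $q^0$ covers $c$ exactly when $q\in S$. Since
$D^+(c)\setminus D^+(s_p)=\{p^1\}$, the alternative $s_p$ covers $c$ exactly
when $p\notin S$. So $B'_S$ covers $c$ if and only if $S$ satisfies $c$.
\end{proof}

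\subsection{Optimization Instances and Oracle Computations}

The next construction turns comparisons of cost into inclusions.

\begin{construction}[Circuit for an optimization instance]\label{con:opt}
Let $I$ be an optimization instance with solutions in $\{0,1\}^r$ and costs
at most $K$. Some solutions may be \emph{marked}, as specified by a further
circuit. Let
\[
V=\{z\}\cup\bigl(\{0,\dots,K\}\times\{1,\dots,r\}\times\{0,1\}\bigr).
\]
For a solution $y$ of cost $k$, let $X_y$ consist of all triples
$(j,i,\beta)$ with $j<k$, the triples $(k,i,y_i)$ for $1\le i\le r$, and, if
$y$ is marked, the element $z$. The circuit $C_I$ accepts exactly $V$ and
the sets $X_y$.
\end{construction}

Both $y$ and its cost can be read off from $X_y$, so $C_I$ is computable in
polynomial time.

\begin{claim}\label{cl:opt}
Suppose $I$ has a solution. Then every minimum-size model of $C_I$ is $X_y$
for some optimal $y$. If no solution is marked, then the minimal models and
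the minimum-size models of $C_I$ are both exactly the sets $X_y$ with $y$
optimal.
\end{claim}

\begin{proof}
If $y$ has cost $k$, then $|X_y|$ is $2rk+r$ or $2rk+r+1$, and
$X_y\subsetneq V$. As $2r\ge2$, a smaller cost gives a smaller set. This
proves the first statement. Without marks, solutions of equal cost give sets
of equal size, and $X_y\subsetneq X_{y'}$ whenever $y$ is cheaper than $y'$.
So the sets $X_y$ with $y$ optimal have minimum size, and every other model
properly contains them.
\end{proof}

\begin{claim}\label{cl:runs}
Let $M$ be a polynomial-time machine that makes $O(\log n)$ queries to a
witness oracle. Given an input $x$, one can compute in polynomial time an
optimization instance $I_x$ that has a solution, such that every solution
encodes a run of $M$ on $x$, and every optimal solution encodes a run in
which all oracle answers are correct.
\end{claim}

\begin{proof}
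By clocking $M$ and adding dummy queries, we may assume that it halts in
polynomial time after exactly $t=O(\log|x|)$ queries, whatever answers it
receives. A solution consists of bits $\beta_1,\dots,\beta_t$ and strings
$w_1,\dots,w_t$, padded to a fixed length. It encodes the run in which query
$i$ is answered ``no'' if $\beta_i=0$, and ``yes, with assignment $w_i$'' if
$\beta_i=1$. We require $w_i$ to satisfy the $i$th query whenever
$\beta_i=1$. The cost is $\sum_i(1-\beta_i)2^{t-i}$, which is polynomially
bounded in $|x|$.

Answering ``no'' throughout gives a solution. Suppose a solution answers
``no'' to a satisfiable $i$th query. Keep its first $i-1$ answers, answer
query $i$ with a satisfying assignment, and answer ``no'' from then on. The
result is a solution of smaller cost.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rep}}
\label{sec:proofs}

\subsection{Representation}

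\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Apply Construction~\ref{con:down} to $\Phi_C$, or, for the upward direction,
Construction~\ref{con:up}. Identify each $x\in V$ with the alternative
$x^0$. By Claims~\ref{cl:models}, \ref{cl:up}, and~\ref{cl:down}, the
covering sets are the sets $B'_{S_X}$, respectively $B_{S_X}$, for the
models $X$ of $C$. Each of them meets $V$ in $X$, which gives property~1.
The maps $S\mapsto B'_S$ and $S\mapsto B_S$ preserve inclusion, so
Claim~\ref{cl:models} gives property~2. The sizes are $|F'|+3|S_X|$ and
$|F|+2|S_X|+2\omega(S_X)$, so Claim~\ref{cl:size} gives property~3.
\end{proof}

The next lemma only serves to show that a hypothesis is needed in the upward
direction. That upward covering sets always exist is due to Brandt and
Fischer~\cite{BF08}.

\begin{lemma}\label{lem:top}
Every dominance graph has an upward covering set that contains all others.
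\end{lemma}

\begin{proof}
Let $E\subseteq E'$. If $x$ covers $y$ relative to $E'$, and $x'$ covers $x$
relative to $E$, then $x'$ covers $y$ relative to $E$. Indeed,
$x'\in D^-(x)\cap E'\subseteq D^-(y)$, and
$D^-(x')\cap E\subseteq D^-(x)\cap E\subseteq D^-(y)$.

Let $A_0=A$, and let $A_{i+1}$ consist of the elements of $A_i$ that $A_i$
does not cover. The sequence stabilizes at a set $A^*$ that covers none of
its elements. By the observation with $E=E'=A_i$, covering relative to $A_i$
is transitive. So anything covered by $A_i$ is covered by an element of
$A_{i+1}$, and hence by $A_{i+1}$. It follows that $A^*$ covers every
alternative outside it and is a covering set.

Let $B\subseteq A_i$ be a covering set, and let $x$ cover $y$ relative to
$A_i$. Either $x\in B$, or $B$ covers $x$ and the observation applies. In
both cases $B$ covers $y$, so $y\notin B$. Hence $B\subseteq A_{i+1}$, and
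by induction $B\subseteq A^*$.
\end{proof}

All circuits to which we apply Theorem~\ref{thm:rep} below accept their full
set of variables. Thus both directions of the theorem are available, and the
resulting graphs have a covering set.

\subsection{Membership Problems}

\begin{theorem}\label{thm:sigma}
\MCu-\pr{Member} and \MCd-\pr{Member} are $\Sg$-complete.
\end{theorem}

\begin{proof}
For the upper bound, guess a covering set containing the given alternative
and verify its minimality with one $\np$ query, as in~\cite{BBFHR}.

For hardness, consider $\exists X\,\forall Y\,\theta(X,Y)$ with
$X\neq\emptyset$. Let $V=\{x,\overline x\mid x\in X\}\cup Y\cup\{z\}$. For
an assignment $\alpha$ to $X$, let $L_\alpha\subseteq V$ be the set of
literals that $\alpha$ makes true. Build a circuit that accepts exactly
\begin{itemize}
\item the set $V$;
\item the sets $L_\alpha\cup Y\cup\{z\}$, for all $\alpha$; and
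\item the sets $L_\alpha\cup Y'$ with $Y'\subseteq Y$ and
$\theta(\alpha,Y')$ false.
\end{itemize}
The model $V$ is not minimal. The sets $L_\alpha$ are pairwise incomparable,
so $L_\alpha\cup Y\cup\{z\}$ is minimal if and only if $\theta(\alpha,Y')$
is true for all $Y'\subseteq Y$. Hence $z$ lies in a minimal model if and
only if the quantified formula is true. By Theorem~\ref{thm:rep}, this is
equivalent to $z$ lying in a minimal covering set of the corresponding
graph.
\end{proof}

\begin{theorem}\label{thm:theta}
\MSCd-\pr{Member} and \MSCd-\pr{Member-All} are $\Th$-complete.
\end{theorem}

\begin{proof}
Both problems are in $\Th$ by~\cite{BBFHR}. Let $L\in\Th$ be decided by a
machine with $O(\log n)$ queries, regarded as a machine that ignores the
witnesses. Given $x$, form $I_x$ as in Claim~\ref{cl:runs}, and mark the
solutions that encode accepting runs. If $x\in L$, all optimal solutions are
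marked, and otherwise none is. By Claim~\ref{cl:opt}, the variable $z$ lies
in all minimum-size models of $C_{I_x}$ if $x\in L$, and in none if
$x\notin L$. Theorem~\ref{thm:rep} now yields a reduction to both problems.
\end{proof}

\subsection{Search Problems}

\begin{theorem}\label{thm:find}
The four \pr{Find} problems are $\fpw$-complete under metric reductions.
\end{theorem}

\begin{proof}
The existence of a covering set of size at most $k$ is an $\np$ question.
Binary search with $O(\log|A|)$ witness queries therefore finds a
minimum-size covering set or shows that there is none. A minimum-size
covering set is also minimal.

For hardness, let a machine $M$ solve a search problem in $\fpw$. Given $x$,
form $I_x$ without marks and apply Theorem~\ref{thm:rep} to $C_{I_x}$. If
$B$ is a minimal or minimum-size covering set of the resulting graph, then
$B\cap V=X_y$ for an optimal $y$, by Claim~\ref{cl:opt}. Recover $y$ and
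simulate the run it encodes. By Claim~\ref{cl:runs}, all oracle answers in
this run are correct, so its output is a correct answer for $x$.
\end{proof}

\subsection{Uniqueness Problems}

\begin{theorem}\label{thm:equiv}
The four \pr{Unique} problems and \pr{UMinSat} are many-one equivalent to
\pr{UniqueOpt}, and all of them are in $\Th$.
\end{theorem}

\begin{proof}
Each of the five problems concerns a family $\mathcal F$ of subsets of a
given set, where membership in $\mathcal F$ is decidable in polynomial time.
Uniqueness of a minimum-size member is an instance of \pr{UniqueOpt}, with
size as cost.

For uniqueness of a minimal member, take as solutions the pairs
$(S,S')\in\mathcal F^2$ with $S'=S$ or $S\not\subseteq S'$, and let the cost
be $|S|$. The optimal solutions are the solutions in which $S$ has minimum
size, and for each such $S$ they include $(S,S)$. So there is exactly one
optimal solution if and only if some member of $\mathcal F$ is contained in
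all members. As $\mathcal F$ is finite, this holds if and only if it has
exactly one minimal member.

Conversely, let $I$ be an optimization instance with costs at most $K$.
Using one more input bit, add two new solutions of cost $K+1$. This ensures
that a solution exists and does not change the answer to \pr{UniqueOpt}.
Form $C_I$ without marks. By Claim~\ref{cl:opt}, the number of optimal
solutions equals both the number of minimal models and the number of
minimum-size models of $C_I$. Theorem~\ref{thm:rep} gives reductions to the
four \pr{Unique} problems, and Claim~\ref{cl:models} gives a reduction to
\pr{UMinSat}.

Finally, \pr{UniqueOpt} is decided by asking in parallel, for every
$k\le K$, whether there is at least one solution of cost $k$ and whether
there are at least two.
\end{proof}

We use the isolation lemma in the following standard form.

\begin{lemma}[Mulmuley, Vazirani, and Vazirani~\cite{MVV87}]\label{lem:iso}
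Let $\mathcal Y\subseteq\{0,1\}^r$ be nonempty, and draw $w_1,\dots,w_r$
independently and uniformly from $\{1,\dots,N\}$. With probability at least
$1-r/N$, exactly one $y\in\mathcal Y$ minimizes $\sum_iw_iy_i$.
\end{lemma}

\begin{theorem}\label{thm:rand}
For every $L\in\Th$ and every positive polynomial $q$, there is a randomized
polynomial-time map $f$ such that $f(x)\notin\pr{UniqueOpt}$ whenever
$x\notin L$, and $\Pr[f(x)\in\pr{UniqueOpt}]\ge1-1/q(|x|)$ whenever
$x\in L$.
\end{theorem}

\begin{proof}
Form the marked instance $I_x$ from the proof of Theorem~\ref{thm:theta},
with solutions in $\{0,1\}^r$. Let $N\geq1$ be the least power of two that
is at least $r\,q(|x|)$, and draw weights as in Lemma~\ref{lem:iso}. The
solutions of $f(x)$ are the pairs $(y,0)$ for all solutions $y$ of $I_x$,
and the pairs $(y,1)$ for all unmarked solutions $y$. The cost of
$(y,\beta)$ is
\[
(rN+1)\cdot\mathrm{cost}(y)+\sum_iw_iy_i ,
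\]
which is polynomially bounded. Since the sum is at most $rN$, a solution
$(y,\beta)$ is optimal exactly when $y$ has least weight among the optimal
solutions of $I_x$.

If $x\notin L$, every such $y$ is unmarked, so both $(y,0)$ and $(y,1)$ are
optimal. If $x\in L$, every such $y$ is marked and gives only the solution
$(y,0)$. By Lemma~\ref{lem:iso}, there is then exactly one optimal solution
with probability at least $1-r/N$.
\end{proof}

\begin{theorem}\label{thm:bh}
If \pr{UniqueOpt} is in the boolean hierarchy, then
$\conp\subseteq\np/\mathrm{poly}$.
\end{theorem}

\begin{proof}
Let $L_1\supseteq\dots\supseteq L_k$ be $\np$ sets such that
$I\in\pr{UniqueOpt}$ exactly when $\gamma(I)=|\{j\mid I\in L_j\}|$ is odd.
Put $m=k+1$. Let $T$ be the set of $m$-tuples of binary strings of equal
length in which an odd number of entries are in \pr{Sat}. Then $T\in\Th$.
Let $f$ be the reduction for $T$ from Theorem~\ref{thm:rand}, with error at
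most $1/(4m)$. We construct advice for the complement of \pr{Sat} at a
length $n\ge1$. We may assume that some string of length $n$ is satisfiable,
since otherwise one advice bit suffices.

First we remove the randomness. Let $t=m^3n$, and choose $t$ random strings
for $f$ independently. For a fixed tuple, Hoeffding's inequality shows that
$f$ errs on at least $t/m$ of them with probability at most
$\exp(-t/m^2)<2^{-mn}$. There are $2^{mn}$ tuples, so we can fix
$\rho_1,\dots,\rho_t$ such that, on every tuple, $f$ errs on fewer than
$t/m$ of these strings.

For a tuple $\tau$, let
$N_j(\tau)=|\{i\mid\gamma(f(\tau;\rho_i))\ge j\}|$, so that $N_0(\tau)=t$
and $N_m(\tau)=0$. Let $\pi(\tau)$ be the largest $j\in\{0,\dots,k\}$ with
$N_j(\tau)\ge(m-j)t/m$. For $j=\pi(\tau)$ we have
$N_j(\tau)-N_{j+1}(\tau)\ge t/m$. Hence $\gamma(f(\tau;\rho_i))=j$ for some
$i$ on which $f$ does not err, and so
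\begin{equation}\label{eq:parity}
\pi(\tau)\text{ is odd}\iff\tau\in T.
\end{equation}
Moreover, given $\rho_1,\dots,\rho_t$, any true statement $\pi(\tau)>\mu$
has a certificate that can be checked in polynomial time. It consists of
some $j$ with $\mu<j\le k$ and proofs of $f(\tau;\rho_i)\in L_j$ for
$(m-j)t/m$ indices $i$.

We now proceed in stages $i=m,m-1,\dots,1$. All strings have length $n$. At
stage $i$, unsatisfiable strings $\eta_{i+1},\dots,\eta_m$ have been chosen.
Define
\[
\mu_i=\max\{\pi(\theta_1,\dots,\theta_i,\eta_{i+1},\dots,\eta_m)\mid
\theta_1,\dots,\theta_i\in\pr{Sat}\}.
\]
Call $\theta$ \emph{easy} if there are
$\theta_1,\dots,\theta_{i-1}\in\pr{Sat}$ with
$\pi(\theta_1,\dots,\theta_{i-1},\theta,\eta_{i+1},\dots,\eta_m)>\mu_i$.
Easy strings are unsatisfiable, by the definition of $\mu_i$. If all
unsatisfiable strings are easy, we stop. Otherwise let $\eta_i$ be an
unsatisfiable string that is not easy. Then $\mu_{i-1}\le\mu_i$, where
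$\mu_0$ is defined by the same formula. By~\eqref{eq:parity}, $\mu_i$ has
the parity of $i$ and $\mu_{i-1}$ that of $i-1$, so $\mu_{i-1}<\mu_i$.

If we never stopped, we would obtain $0\le\mu_0<\dots<\mu_m\le m-1$, which
is impossible. So at some stage $i$ the easy strings are exactly the
unsatisfiable ones. Being easy is an $\np$ property given the
polynomial-size advice
$(\rho_1,\dots,\rho_t,i,\eta_{i+1},\dots,\eta_m,\mu_i)$. Thus the complement
of \pr{Sat} is in $\np/\mathrm{poly}$.
\end{proof}

Theorems~\ref{thm:sigma}, \ref{thm:theta}, and~\ref{thm:find} give
parts~1--3 of Theorem~\ref{thm:main}. Since the boolean hierarchy is closed
under many-one reductions, Theorems~\ref{thm:equiv}, \ref{thm:rand},
and~\ref{thm:bh} give part~4.

\end{document}
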